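# Synthesizing Systems from Generalized Noninterference and Functional Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized noninterference (GNI) is the standard example of a hyperproperty with a quantifier alternation. We ask whether some reactive system satisfies GNI together with a functional specification in LTL, and we settle the decidability of this question for every partial order of security levels. If the levels form a chain, the existence of a nondeterministic system is decidable for all of LTL. The existence of a deterministic system is decidable for safety specifications, though not in primitive recursive time, and it becomes undecidable with a single eventuality. If the levels do not form a chain, both problems are undecidable already for safety. Our main tool is a general finite-state theorem: a specification in the epistemic μ-calculus whose observers are ordered by inclusion has a finite-state implementation whenever it has any implementation. Our reductions also show that two open problems on the synthesis of private and opaque systems are undecidable.

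## 1 Introduction

Information-flow policies relate several executions of a system, and HyperLTL [6] expresses them by quantifying over traces. The best-known policy that needs a quantifier alternation is generalized noninterference [20]. For a set $L$ of observable signals and a set $H$ of secret inputs, it reads

$$\mathrm{GNI}(L,H)\;:=\;\forall\pi\,\forall\pi'\,\exists\pi''.\ \mathsf G\Big(\bigwedge_{s\in L}(s_\pi\leftrightarrow s_{\pi''})\wedge\bigwedge_{s\in H}(s_{\pi'}\leftrightarrow s_{\pi''})\Big).$$

Every possible observation must be compatible with every sequence of secrets.

Beutner, Carral, Finkbeiner, Hofmann, and Krötzsch [1] observed that such policies are simple in themselves and become hard in combination with a functional specification. They proved that a $\forall\exists^*$ formula with a single $\mathsf G$, combined with an LTL formula, already has a $\Sigma^1_1$-complete satisfiability problem. They asked whether restricting the functional specification yields new decidable classes. Their hardness result uses a hyperproperty designed for the reduction, and their decidable classes do not contain GNI combined with LTL. The status of their motivating example thus remained open.

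In this paper, we determine it.

**From Trace Sets to Systems.** Any single trace satisfies GNI, so plain satisfiability says nothing about whether a policy and a functional specification fit together. The relevant question is whether they are satisfied by a *system*, which has to respond to all inputs. We call a specification *implementable* if some system satisfies it, and *realizable* if some deterministic system does. A deterministic system can hide secrets only with the help of inputs that are neither observed nor secret, such as noise or scheduling decisions. These inputs are a limited resource.

**Example 1.1.** Let $h$ be a secret input, $r$ an unobserved input, and $o$ an observed output. Consider

$$\psi:=\big(h\to\mathsf G(o\leftrightarrow r)\big)\wedge\big(\neg h\to\mathsf G(r\to\mathsf X\mathsf G\neg o)\big).$$

If $h$ holds initially, all $2^n$ output sequences of length $n$ occur. GNI demands that they also occur if $h$ never holds. A nondeterministic system achieves this by producing arbitrary outputs until it sees $r$. In a deterministic system, the output is then determined by the first occurrence of $r$, which leaves at most $n+1$ sequences. The specification is implementable but not realizable. ◁

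**A Finite-State Theorem.** Such counting arguments stand in the way of the usual tree-automata techniques. We use the theory of better-quasi-orders instead. Suppose that the observers of a system are ordered by what they see. We show that some late level of the computation tree can be folded back onto an earlier one, without disturbing the knowledge of any observer or the progress of any liveness obligation. The argument works for the whole epistemic μ-calculus.

**Main Results.** Table 1 summarizes the classification for GNI.

| Security levels | Systems | Safety specification | Arbitrary LTL specification | Finite state suffices |
|---|---|---|---|---|
| chain of $k\ge2$ levels | nondeterministic | in $2k$-EXPTIME [Thm. 5.1] | in $2k$-EXPTIME [Thm. 5.1] | yes [Cor. 3.5] |
| chain of $k\ge2$ levels | deterministic | decidable [Cor. 3.5], not primitive recursive [Thm. 4.1] | RE-complete [Cor. 3.5, Thm. 4.1] | yes [Cor. 3.5] |
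| not a chain | either kind | coRE-complete [Thm. 6.1] | undecidable [Thm. 6.1] | no [Thm. 6.1] |

*Table 1. Deciding whether a system satisfies GNI and a functional specification.*

The second row answers the question of [1] for the realizability of GNI. Restricting the functional specification to safety gives decidability, and one additional $\mathsf F$ destroys it. The positive results in this row follow from the finite-state theorem (Theorem 3.1). That theorem also decides all specifications over a chain of observers that use no least fixed points, with arbitrary nesting of knowledge and ignorance.

We obtain two further consequences. Kupferman, Leshkowitz, and Shamash Halevy [15] left open synthesis with privacy against an observer who knows the system, and suspected that it is undecidable. We confirm this (Corollary 4.4). We also show that opacity-enforcing supervisory control with incomparable observations is undecidable (Theorem 6.2). A recent survey [29] lists this problem as open for nearly two decades.

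**Structure.** Section 2 fixes notation. Section 3 proves the finite-state theorem. Section 4 gives the lower bounds for deterministic systems, and Section 5 the algorithm for nondeterministic ones. Section 6 treats incomparable observers.

**Related Work.** HyperLTL satisfiability is undecidable for $\forall\exists$ prefixes [10] and $\Sigma^1_1$-complete in general [13]. Decidable fragments with this alternation restrict the temporal operators or the models [1, 17]. Realizability is undecidable for $\forall^*\exists^*$ formulas as well [11]. Coenen et al. [7] treat it by bounded synthesis with strategies for the existential quantifiers, which is incomplete.

Ordinary noninterference corresponds to distributed synthesis, which is decidable for hierarchical information and undecidable with information forks [25, 12]. Our reduction for incomparable levels adapts the classical one of Pnueli and Rosner [25].

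Secrecy can be expressed as lack of knowledge [14]. Synthesis from knowledge-based specifications is decidable for one agent [21]. The work closest to ours is that of van der Meyden and Wilke [22]. They prove undecidability for two hierarchically informed agents, using lossy counter machines, and give positive results for broadcast environments and for specifications that are positive in the knowledge operators. Our lower bound shares the idea of counting indistinguishable histories, but needs only the fixed formula GNI. Decidability for hierarchical agents is also known if they do not know the implementation [26, 18], an assumption that GNI does not make. We know of no earlier finite-state theorem for hierarchical observers that do know the implementation and whose ignorance is part of the specification.

Several of our tools have precedents. Model checking for the epistemic μ-calculus is studied in [4]. Better-quasi-orders have been applied to bounded morphisms in modal logic [2]. Section 5 combines the proof of positional determinacy by least signatures [9] with the idea of keeping one best run per state, as in [3].

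## 2 Preliminaries

We consider disjoint finite sets $I$ of inputs and $O$ of outputs. The elements of $AP=I\cup O$ are *signals*, and $\Sigma=2^{AP}$. For a word $w$ and $W\subseteq AP$, the word $w|_W$ is obtained by intersecting every letter with $W$. In particular, it has the same length as $w$. If $K$ is a set of finite words over $2^V$ and $Z$ is disjoint from $V$, we write

$$K\otimes Z:=\{w\in(2^{V\cup Z})^*\mid w|_V\in K\}.$$

### 2.1 Systems and Functional Specifications

**Definition 2.1.** A *system* is a non-empty prefix-closed set $S\subseteq\Sigma^*$ that is *input-enabled*: for all $u\in S$ and $x\subseteq I$, there is $y\subseteq O$ with $u\,(x\cup y)\in S$. It is *deterministic* if $y$ is always unique, and *finite-state* if $S$ is regular.

The elements of $S$ are *histories*, and $S_n$ is the set of histories of length $n$. A *trace* of $S$ is an infinite word all of whose finite prefixes are in $S$. A system satisfies an LTL formula if all its traces do, and a HyperLTL formula if its set of traces does.

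An LTL formula $\psi$ is a *safety* formula if every trace that violates it has a finite prefix with no satisfying extension. The set $R_\psi$ of finite words that have a satisfying extension is effectively regular. A system $S$ satisfies a safety formula $\psi$ iff $S\subseteq R_\psi$.

### 2.2 Security Policies

Fix a finite partial order $\Lambda$ of security levels. A *policy* is a partial map from $AP$ to $\Lambda$. Signals without a level are *unclassified*. For $\lambda\in\Lambda$, let $V_\lambda$ be the set of signals of level at most $\lambda$, and let $H_\lambda$ be the set of classified inputs outside $V_\lambda$. A system satisfies the policy if it satisfies $\mathrm{GNI}(V_\lambda,H_\lambda)$ for every $\lambda$. For the chain of two levels, this is the formula from the introduction, as the top level imposes no constraint.

A *specification* consists of the signals, a policy, and an LTL formula $\psi$. It is *implementable* (*realizable*) if some system (deterministic system) satisfies both the policy and $\psi$.

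**Lemma 2.2.** *Let $S$ be a system.*

(a) *For disjoint $L\subseteq AP$ and $H\subseteq I$, $S$ satisfies $\mathrm{GNI}(L,H)$ iff $S|_{L\cup H}=S|_L\otimes H$.*

(b) *Let $\Lambda$ be the chain $1<\dots<k$, and let $I_j$ be the set of inputs of level $j$. Then $S$ satisfies the policy iff for all $j<k$,*

$$S|_{V_j\cup I_{j+1}}=S|_{V_j}\otimes I_{j+1}.\tag{$C_j$}$$

*Proof.* (a) Every history extends to a trace, and every sequence over $2^H$ occurs on some trace. Hence GNI implies the equation. Conversely, assume the equation and take traces $t,t'$. The histories that agree with $t$ on $L$ and with $t'$ on $H$ form an infinite, finitely branching tree. König's lemma gives the required trace.

(b) Necessity follows from (a) by projection. For sufficiency we use downward induction, where level $k$ is trivial. Let $w\in S|_{V_j}\otimes H_j$. By $(C_j)$, some $u\in S$ agrees with $w$ on $V_j\cup I_{j+1}$. By the induction hypothesis, some $u'\in S$ agrees with $u$ on $V_{j+1}$ and with $w$ on $H_{j+1}$. Since $V_j\cup I_{j+1}\subseteq V_{j+1}$ and $H_j=I_{j+1}\cup H_{j+1}$, the history $u'$ projects to $w$. ∎

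### 2.3 Parity Conditions and Signatures

A sequence of priorities from $\{0,\dots,d\}$ is *accepting* if the least priority that occurs infinitely often is even. A *signature* is a tuple of $d+1$ ordinals, and $\le$ is the lexicographic well-order on signatures. We write $s\rhd_c s'$ if the first $c+1$ components of $s'$ are lexicographically at most those of $s$, and strictly smaller if $c$ is odd. This relation is monotone:

$$s_1\ge s\rhd_c s'\ge s_1'\quad\text{implies}\quad s_1\rhd_c s_1'.\tag{M}$$

Parity games are played by Eve and Adam on possibly infinite graphs, and a player who cannot move loses. A *signature assignment* is a partial map $\mathrm{sig}$ from positions to signatures with the following property. Let $x$ be a position of priority $c$ in its domain. If $x$ belongs to Eve, then some move leads to a position $y$ in the domain with $\mathrm{sig}(x)\rhd_c\mathrm{sig}(y)$. If $x$ belongs to Adam, then every move does.

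**Fact 2.3** ([9, 28]). *If $s_i\rhd_{c_i}s_{i+1}$ for all $i$, then $c_0c_1\dots$ is accepting. Hence Eve wins from every position in the domain of a signature assignment. Conversely, every parity game has a signature assignment whose domain is Eve's winning region.*

### 2.4 Better-Quasi-Orders

We use better-quasi-orders (bqos) only through the following properties.

**Fact 2.4** ([23, 16]).

1. *Every infinite sequence $x_0,x_1,\dots$ in a bqo has indices $m<n$ with $x_m\le x_n$.*
2. *Finite quasi-orders, well-orders, and finite products of bqos are bqos.*
3. *If $X$ is a bqo, so is the set of finite sequences over $X$, where $A\le B$ if $A$ is pointwise below a subsequence of $B$.*
4. *If $X$ is a bqo, so is the set of finite subsets of $X$, where $A\le B$ if every element of $B$ is above some element of $A$.*
5. *If $X$ is a bqo, $Y$ is a quasi-order, and there is a map $e\colon Y\to X$ such that $e(y)\le e(y')$ implies $y\le y'$, then $Y$ is a bqo.*

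Item 4 is false for well-quasi-orders in general, which is why we need bqos.

## 3 Finite-State Implementations

In this section, we prove the finite-state theorem. We first introduce the logic and state the result. We then describe how to fold a system, and show that a suitable fold always exists. Finally, we derive the decision procedures and apply them to GNI.

### 3.1 The Epistemic μ-Calculus

An *observer* is a set $W\subseteq AP$. Two histories are indistinguishable, written $u\sim_W v$, if $u|_W=v|_W$. We write $[u]_W$ for the class of $u$ in the system under consideration. Formulas are given by

$$\theta::=R\mid\theta\wedge\theta\mid\theta\vee\theta\mid\langle a\rangle\theta\mid[a]\theta\mid\mathsf K_W\theta\mid\mathsf P_W\theta\mid Y\mid\mu Y.\theta\mid\nu Y.\theta,$$

where $R\subseteq\Sigma^*$ is a regular language, $a\in\Sigma$, and $Y$ is a variable.

This is the ordinary modal μ-calculus on the following Kripke structure $\mathcal K(S)$. Its worlds are the histories of $S$, and $R$ holds at $u$ iff $u\in R$. The modalities $\langle a\rangle$ and $[a]$ refer to the edges $u\xrightarrow{a}ua$. The operators $\mathsf K_W$ ("knows") and $\mathsf P_W$ ("considers possible") are the box and the diamond for $\sim_W$. Observers thus have perfect recall and know the system.

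A system satisfies a closed formula if the formula holds at $\varepsilon$. A formula is *hierarchical* if its observers are linearly ordered by inclusion.

**Theorem 3.1.** *Let $\theta$ be a closed hierarchical formula.*

(a) *If some system satisfies $\theta$, then some finite-state system does.*

(b) *The existence of such a system is recursively enumerable. It is decidable if $\theta$ does not contain $\mu$.*

*Both statements also hold for deterministic systems.*

We use standard properties of the μ-calculus [5]. It is invariant under bisimulation, and model checking on finite structures is decidable. A formula holds at a world iff Eve wins the *evaluation game*. This is a parity game on pairs $(u,\theta')$ of a world and a subformula, in which priorities depend only on $\theta'$. A move at a modality follows an edge of the corresponding relation, and all other moves keep $u$. At an atom $R$, the play ends, and Eve wins iff $u\in R$. If $\theta$ does not contain $\mu$, Eve wins all infinite plays.

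For the proof, let $W_1\subseteq\dots\subseteq W_k$ be the observers of $\theta$. Fix a deterministic finite automaton whose state $q(u)$ after reading $u$ determines which atoms of $\theta$ contain $u$.

### 3.2 Folding a System

Let $S$ be a system and $m<n$. A *fold* is a map $f\colon S_n\to S_m$ such that, for all $u\in S_n$ and all $j$,

$$q(f(u))=q(u)\qquad\text{and}\qquad f\big([u]_{W_j}\big)=[f(u)]_{W_j}.$$

A fold defines a finite Kripke structure $\mathcal M_f$. It is the restriction of $\mathcal K(S)$ to histories of length less than $n$, together with an edge $u\xrightarrow{a}f(ua)$ for every $ua\in S_n$.

Let $S^f$ be the set of words that label a path from $\varepsilon$ in $\mathcal M_f$, and let $g(w)$ be the unique world reached by $w\in S^f$. Then

$$wa\in S^f\quad\text{iff}\quad g(w)a\in S.$$

So $S^f$ is a finite-state system, and it is deterministic if $S$ is. Both $\mathcal M_f$ and $S^f$ depend only on $f$ and the histories of length at most $n$.

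**Lemma 3.2.** *The map $g$ is a bisimulation between $\mathcal K(S^f)$ and $\mathcal M_f$, for the atoms and modalities of $\theta$.*

*Proof.* The edges labeled by letters match by definition. Induction on $w$ gives $q(g(w))=q(w)$, so the atoms match. It remains to show $g([w]_W)=[g(w)]_W$ for each $W=W_j$, where the left class is taken in $S^f$ and the right one in $S$.

This is clear for $w=\varepsilon$. Assume it for $w$, and let $wa\in S^f$. The class $[wa]_W$ consists of the words $w'a'$ with $w'\in[w]_W$, $a'\cap W=a\cap W$, and $g(w')a'\in S$. By the induction hypothesis,

$$\{g(w')a'\mid w'a'\in[wa]_W\}=[g(w)a]_W.$$

If $|g(w)a|<n$, then $g(w'a')=g(w')a'$ for all these words, and we are done. Otherwise $g(w'a')=f(g(w')a')$ for all of them, and

$$g([wa]_W)=f([g(w)a]_W)=[f(g(w)a)]_W=[g(wa)]_W.\qquad∎$$

### 3.3 Finding a Fold

**Lemma 3.3.** *Let $S$ be a system, $X$ a bqo, and $c\colon S\to X$ any map. There are $m<n$ and a map $f\colon S_n\to S_m$ such that $c(f(u))\le c(u)$ and $f([u]_{W_j})=[f(u)]_{W_j}$ for all $u\in S_n$ and all $j$.*

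*Proof.* For a quasi-order $Y$, let $Y^\sharp$ be the set of finite non-empty multisets over $Y$. We put $A\le B$ if there is a surjection $f$ from the occurrences in $B$ onto those in $A$ with $f(b)\le b$ for all $b$.

We claim that $Y^\sharp$ is a bqo if $Y$ is. Fix an enumeration of each multiset. Suppose that $A$ is below $B$ both as a sequence (Fact 2.4.3) and as a set (Fact 2.4.4). The first condition gives an injection $\iota\colon A\to B$ with $a\le\iota(a)$. Define $f$ as $\iota^{-1}$ on the image of $\iota$, and use the second condition on the remaining elements of $B$. This shows $A\le B$ in $Y^\sharp$. The claim follows from items 2 and 5 of Fact 2.4.

Put $W_0=\emptyset$, so that every $S_n$ is a single $W_0$-class. Let $X_{k+1}=X$ and $X_j=X_{j+1}^\sharp$ for $j=k,\dots,0$. These are bqos. We give each $W_j$-class a *value* in $X_j$:

- The value of a $W_k$-class is the multiset of the $c(u)$ for its members $u$.
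- For $j<k$, the value of a $W_j$-class is the multiset of the values of the $W_{j+1}$-classes that partition it.

By Fact 2.4.1, there are $m<n$ such that the value of $S_m$ is at most the value of $S_n$.

We prove the following by downward induction on $j$. If $C$ and $C'$ are $W_j$-classes and the value of $C$ is at most that of $C'$, then there is a surjection $f\colon C'\to C$ with $c(f(u))\le c(u)$ that maps every $W_i$-class in $C'$, for $i\ge j$, onto a $W_i$-class.

For $j=k$, this is the definition of the order. For $j<k$, the order gives a surjection from the $W_{j+1}$-classes in $C'$ onto those in $C$ that does not increase values. We take the union of the maps that the induction hypothesis provides for these pairs of classes. The case $j=0$ is the lemma. ∎

We now choose $c$ so that folding cannot postpone a liveness obligation.

**Lemma 3.4.** *If $S$ satisfies $\theta$, there is a fold $f$ such that $\theta$ holds at $\varepsilon$ in $\mathcal M_f$.*

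*Proof.* Take a signature assignment on Eve's winning region in the evaluation game on $\mathcal K(S)$. Put $\mathrm{sig}(u,\theta')=\infty$ outside this region, where $\infty$ is a new greatest element. Define

$$c(u):=\big(q(u),\ (\mathrm{sig}(u,\theta'))_{\theta'}\big),$$

where $\theta'$ ranges over the subformulas of $\theta$. We compare the first component by equality and the others by $\le$. This is a finite product of bqos. Lemma 3.3 therefore yields a fold $f\colon S_n\to S_m$ with

$$\mathrm{sig}(f(u),\theta')\le\mathrm{sig}(u,\theta')\qquad\text{for all }u\in S_n\text{ and all }\theta'.$$

Consider the evaluation game on $\mathcal M_f$. Its moves are those of the original game, except that a move to $(u,\theta')$ with $u\in S_n$ is redirected to $(f(u),\theta')$. By (M), the finite values of $\mathrm{sig}$ still form a signature assignment. Its domain contains $(\varepsilon,\theta)$, so Eve wins from there. ∎

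Lemmas 3.2 and 3.4 prove Theorem 3.1(a).

### 3.4 Decision Procedures

An *$n$-stem* is the set of histories of length at most $n$ of some system. There are finitely many $n$-stems, and they can be listed. In the deterministic case, we use only stems of deterministic systems.

*Proof of Theorem 3.1(b).* Enumerate all stems together with all folds $f$ on them, and model check $\theta$ on $\mathcal M_f$. By Lemma 3.2, a success yields a finite-state system that satisfies $\theta$. By Lemma 3.4, the search succeeds if any system satisfies $\theta$.

Now let $\theta$ be free of $\mu$. We show that non-existence is also recursively enumerable. An $n$-stem *survives* if Eve wins the evaluation game on it, with the additional rule that she wins as soon as a history of length $n$ is reached. If a system satisfies $\theta$, all its stems survive.

Conversely, suppose that some $n$-stem survives for every $n$. Truncations of surviving stems survive. By König's lemma, there is a system $S$ all of whose stems survive. Assume that $S$ violates $\theta$. Then Adam has a winning strategy, and all plays consistent with it are finite. The game is finitely branching, so these plays visit only finitely many positions. Adam therefore wins on a sufficiently long stem, a contradiction.

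Hence no system satisfies $\theta$ iff, for some $n$, no $n$-stem survives. ∎

The second half of this proof does not use that $\theta$ is hierarchical.

### 3.5 Application to Generalized Noninterference

Write $\mathsf{AG}\,\theta$ for $\nu Y.\,\theta\wedge\bigwedge_a[a]Y$. For disjoint $L\subseteq AP$ and $H\subseteq I$, define

$$\gamma(L,H):=\mathsf{AG}\bigwedge_{b\subseteq L\cup H}\Big(\mathsf K_L\!\!\bigwedge_{a\cap L=b\cap L}\!\![a]\emptyset\ \ \vee\ \ \mathsf P_{L\cup H}\!\!\bigvee_{a\cap(L\cup H)=b}\!\!\langle a\rangle\Sigma^*\Big).$$

The formula says that for all $u\in S$ and all $b$, if $u|_L\,(b\cap L)\in S|_L$, then $u|_{L\cup H}\,b\in S|_{L\cup H}$. The equation $S|_{L\cup H}=S|_L\otimes H$ clearly implies this. The converse follows by induction on the length of words in $S|_L\otimes H$.

**Corollary 3.5.** *Let $\Lambda$ be a chain. Every implementable (realizable) specification is satisfied by a finite-state (deterministic finite-state) system. Both problems are recursively enumerable, and both are decidable for safety formulas.*

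*Proof.* By Lemma 2.2(b), the policy is expressed by $\bigwedge_{j<k}\gamma(V_j,I_{j+1})$. This formula is free of $\mu$, and its observers form the chain

$$V_1\subseteq V_1\cup I_2\subseteq V_2\subseteq V_2\cup I_3\subseteq\cdots.$$

That all traces satisfy $\psi$ is effectively expressible in the μ-calculus without observers [5]. For safety formulas, we use $\mathsf{AG}\,R_\psi$. Now apply Theorem 3.1. ∎

**Remark 3.6.** Theorem 3.1 is not specific to GNI. Opacity of a regular secret $R$ is expressed by $\mathsf{AG}\,\mathsf P_W(\Sigma^*\setminus R)$. The requirement that the next value of an output $o$ depends only on what $W$ has seen is expressed by

$$\mathsf{AG}\Big(\mathsf K_W\bigwedge_{a\ni o}[a]\emptyset\ \vee\ \mathsf K_W\bigwedge_{a\not\ni o}[a]\emptyset\Big).$$

The theorem thus applies to distributed synthesis for hierarchically informed agents from knowledge-based specifications, the setting shown undecidable in [22]. ◁

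## 4 Deterministic Systems

We now show that Corollary 3.5 cannot be improved much for deterministic systems. The idea is to turn the counting in Example 1.1 into the counters of a machine.

**Theorem 4.1.** *Let $\Lambda$ be a chain with at least two levels. Realizability is not primitive recursive for safety formulas. It is RE-hard for formulas $\psi\wedge\mathsf F\neg p$, where $\psi$ is a safety formula and $p$ is an output. Both statements hold with only two inputs.*

We use an input $h$ of the second level and an unclassified input $r$. All outputs have the lowest level. The policy is then equivalent to $\mathrm{GNI}(O,\{h\})$. For systems, it implies *noninference*:

$$\mathrm{NI}:=\forall\pi\,\exists\pi'.\ \mathsf G\Big(\neg h_{\pi'}\wedge\bigwedge_{o\in O}(o_\pi\leftrightarrow o_{\pi'})\Big).$$

### 4.1 Simulating Reset Machines

A *reset machine* $M$ is a finite directed graph with an initial state. Each edge in its set $\Delta$ of edges carries an operation $\mathit{inc}\ c$, $\mathit{dec}\ c$, or $\mathit{reset}\ c$ on one of finitely many counters. A *path* is an infinite sequence $\delta_0\delta_1\dots$ of consecutive edges from the initial state. It is a *run* if, starting with all counters at zero, it never decrements a counter whose value is zero. Schnoebelen [27] proved that the existence of a run, that is, non-termination of reset Petri nets, is not primitive recursive.

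Call $n$ a *decrement position* if $\delta_n$ is a decrement. A *matching* is an injective map that sends each position $n$ of an operation $\mathit{dec}\ c$ to an earlier position $m(n)$ of an operation $\mathit{inc}\ c$, with no $\mathit{reset}\ c$ in between. Viewing a counter as a bag of tokens, we see that a path is a run iff it has a matching.

**Lemma 4.2.** *From $M$, one can compute in polynomial time a safety formula $\psi_M$ over the outputs $O=\Delta\cup\{\mathit{ok}\}$ with the following properties.*

(a) *For every run of $M$, some deterministic system satisfies $\psi_M$ and $\mathrm{GNI}(O,\{h\})$, and each of its traces either outputs this run or eventually outputs $\mathit{ok}$.*

(b) *If a deterministic system satisfies $\psi_M$ and $\mathrm{NI}$, then it outputs a run of $M$ when $h$ always holds and $r$ never holds.*

*Proof.* Let $\mathit{inc}_c$, $\mathit{dec}_c$, and $\mathit{reset}_c$ be the disjunctions of the edges with the respective operation, and let $\mathit{dec}=\bigvee_c\mathit{dec}_c$. We put $\psi_M=\psi_1\wedge\psi_2\wedge\psi_3$.

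The formula $\psi_1$ says that exactly one output holds in each step, that the first output is an edge from the initial state, that each edge is followed by a consecutive edge or by $\mathit{ok}$, and that $\mathit{ok}$ is followed by $\mathit{ok}$. The other conjuncts are

$$\psi_2:=h\to\big(\mathsf G\neg\mathit{ok}\vee(\neg\mathit{ok}\ \mathsf U\ r)\big)\wedge\mathsf G\big((\mathit{dec}\wedge\mathsf Xr)\to\mathsf X\,\mathit{ok}\big),$$

$$\psi_3:=\neg h\to\mathsf G\neg\mathit{ok}\vee\bigvee_c\ \neg r\ \mathsf U\Big(r\wedge\mathit{inc}_c\wedge\mathsf X\big((\neg r\wedge\neg\mathit{reset}_c)\ \mathsf U\ (\neg r\wedge\mathit{dec}_c\wedge\mathsf X(\neg r\wedge\mathit{ok}))\big)\Big).$$

If $h$ holds initially, $r$ forces the system to output $\mathit{ok}$ after a decrement. If $h$ does not hold initially, the system may output $\mathit{ok}$ only if the sole occurrence of $r$ so far marks an increment that can be matched with this decrement.

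The formulas $\psi_1$ and $\psi_2$ are safety formulas. Given $\psi_1$, a violation of $\psi_3$ is determined by the prefix up to the first $\mathit{ok}$. So $\psi_M$ is a safety formula.

(a) Fix a run $\delta_0\delta_1\dots$ with a matching $m$. The system outputs $\delta_i$ at time $i$, until it switches to $\mathit{ok}$ forever. It switches at time $n+1$ if $n$ is a decrement position and one of the following holds:

- $h$ held at time $0$, and $r$ holds at time $n+1$;
- $h$ did not hold at time $0$, and $m(n)$ is the only time up to $n+1$ at which $r$ holds.

This system satisfies $\psi_M$. Fix any sequence of values for $h$, and let $r$ vary. We claim that the set of output sequences is

$$\{\delta_0\delta_1\dots\}\ \cup\ \{\delta_0\dots\delta_n\,\mathit{ok}^\omega\mid n\text{ is a decrement position}\}.$$

No other sequence can occur. The run is produced if $r$ never holds. The sequence for $n$ is produced if $r$ holds only at time $n+1$ in the first case, and only at time $m(n)$ in the second case. In the second case, the system does not switch earlier because $m$ is injective. The set does not depend on $h$, so GNI holds.

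(b) By $\psi_1$ and $\psi_2$, the output on the given input is a path $\delta_0\delta_1\dots$. Let $n$ be a decrement position. Change the input so that $r$ holds at time $n+1$. By determinism and $\psi_2$, the output becomes $\delta_0\dots\delta_n\,\mathit{ok}^\omega$.

By NI, some trace $t_n$ has this output while $h$ never holds. By $\psi_3$, the input $r$ holds on $t_n$ at exactly one time $m(n)\le n+1$. Moreover, $m(n)<n$, the edge $\delta_{m(n)}$ increments the counter that $\delta_n$ decrements, and this counter is not reset in between.

Suppose that $m(n)=m(n')$ for decrement positions $n<n'$. Then $t_n$ and $t_{n'}$ have the same inputs up to time $n+1$. But at that time, $t_n$ outputs $\mathit{ok}$ and $t_{n'}$ outputs $\delta_{n+1}$, which contradicts determinism. So $m$ is a matching, and the path is a run. ∎

### 4.2 Adding One Eventuality

The next lemma is a variant of Mayr's theorem on structural termination [19]. We include the short proof.

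**Lemma 4.3.** *Given a reset machine with a self-loop $p$ on its initial state, it is RE-hard to decide whether it has a run other than $p^\omega$.*

*Proof.* Take a deterministic Minsky machine $N$ with counters $c_1,c_2$. We add counters $b$ and $z$, and let $p$ increment $b$. To *move* a unit means to decrement one counter and then increment another.

After leaving $p$, the machine $M$ works in rounds. A round resets $c_1$ and $c_2$ and then simulates $N$ from its initial instruction. Every simulated step first moves a unit from $b$ to $z$. An increment of $c_i$ moves a unit from $b$ to $c_i$. A test of $c_i$ either moves a unit from $c_i$ to $z$ and takes the non-zero branch, or resets $c_i$ and takes the zero branch. When $N$ halts, $M$ moves any number of units from $c_1,c_2,z$ back to $b$ and starts a new round.

If $N$ halts, $M$ can fill $b$ sufficiently and repeat the halting computation forever.

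Conversely, take a run other than $p^\omega$. Once it has left $p$, the sum of the counters, measured between moves, never increases. So from some point on, only empty counters are reset. Each round is finite, because the simulation decreases $b$ and the final phase decreases $c_1+c_2+z$. A sufficiently late round is therefore a faithful halting computation of $N$. ∎

*Proof of Theorem 4.1.* By Lemma 4.2, $\psi_M$ is realizable under the policy iff $M$ has a run. Likewise, $\psi_M\wedge\mathsf F\neg p$ is realizable iff $M$ has a run other than $p^\omega$. The claims follow from [27] and Lemma 4.3. ∎

In particular, no primitive recursive function bounds the size of a smallest realization of a safety specification. Otherwise, exhaustive search and model checking would give a primitive recursive algorithm.

### 4.3 Privacy Against an Observer Who Knows the System

In the problem left open in [15], we are given LTL formulas $\psi$ and $\chi$ and a set of hidden signals. We seek a deterministic finite-state system that satisfies $\psi$ and keeps $\chi$ private. This means that every trace agrees on the visible signals with some trace of the system that satisfies $\chi$, and with some trace of the system that violates $\chi$. (In [15], the hidden set is selected subject to a budget. Costs of zero and one can be used to fix it.)

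**Corollary 4.4.** *Synthesis with privacy against an observer who knows the system is undecidable.*

*Proof.* Hide $h$ and $r$, let $\psi=\psi_M\wedge\mathsf F\neg p$, and let $\chi=\mathsf Fh$. Privacy follows from $\mathrm{GNI}(O,\{h\})$ and implies NI. If $M$ has a run other than $p^\omega$, then Lemma 4.2(a) and Corollary 3.5 give a finite-state solution. The converse is Lemma 4.2(b). ∎

## 5 Nondeterministic Systems

The reduction above depends on the fact that one history cannot serve as the witness for two observations. In a nondeterministic system it can, and we show that this restores decidability for all of LTL.

**Theorem 5.1.** *If $\Lambda$ is a chain of $k$ levels, implementability is decidable in $2k$-EXPTIME.*

We introduce a finite representation for families of systems and then eliminate the signals from the top level downwards.

### 5.1 Blueprints

**Definition 5.2.** A *blueprint* $B$ over a set $W$ of signals has a finite set $P$ of states, an initial state $p_0$, and a priority $\Omega(p)$ for each state. Each state has a set of *moves*, which are non-empty subsets of $2^W\times P$.

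A *model* of $B$ is a finitely branching rooted graph. Its edges are labeled by letters, its nodes are labeled by states, and its root is labeled $p_0$. It must satisfy two conditions:

- **(B1)** For each node $v$ with label $p$, the set $\mathrm{out}(v):=\{(a,\mathrm{label}(v'))\mid v\xrightarrow{a}v'\}$ is a union of one or more moves of $p$.
- **(B2)** The priorities on every infinite path from the root are accepting.

The *language* of a model is the set of words that label finite paths from the root. We write $\mathcal L(B)$ for the set of languages of models of $B$. A model is *letter-deterministic* if each node has at most one successor per letter.

Given $\psi$, take a deterministic parity automaton for it, with transition function $\delta$. We turn it into a blueprint $B_\psi$. The moves of a state $p$ are the sets

$$\{(x\cup y_x,\ \delta(p,x\cup y_x))\mid x\subseteq I\},$$

one for each way of choosing outputs $y_x\subseteq O$ for all $x$.

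Then $\mathcal L(B_\psi)$ is the set of systems that satisfy $\psi$. Indeed, such a system, labeled with the states of the automaton, is a model. Conversely, the language of a model is input-enabled by (B1). By König's lemma, each of its traces labels an infinite path, which is accepting by (B2).

Whether a blueprint has a model is decided by a parity game in which Eve picks a move of the current state and Adam picks a pair from that move. Given a model, Eve wins by following a node $v$ and picking any move contained in $\mathrm{out}(v)$. Conversely, a positional winning strategy is a finite model.

### 5.2 Eliminating Signals

**Lemma 5.3.** *Let $B$ be a blueprint over the disjoint union $V\cup Z$. One can construct blueprints $\exists Z.B$ and $\forall Z.B$ over $V$, of exponential size, with the following properties.*

(a) *$\mathcal L(\exists Z.B)=\{K|_V\mid K\in\mathcal L(B)\}$, and each of these languages has a letter-deterministic model.*

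(b) *If each language in $\mathcal L(B)$ has a letter-deterministic model, then $\mathcal L(\forall Z.B)=\{K\mid K\otimes Z\in\mathcal L(B)\}$.*

*Proof.* We use a subset construction with two copies of each state. The first copy will provide all observations. The second will complete the computations that are no longer needed for this purpose.

*Construction.* Let $\hat P=P\times\{0,1\}$, where $(p,i)$ has priority $\Omega(p)$. We call $i$ the *tag*. A *choice* $m$ for a non-empty set $A\subseteq\hat P$ assigns a set $m(x)\subseteq2^{V\cup Z}\times\hat P$ to each $x=(p,i)\in A$. We require that erasing the tags in $m(x)$ gives a union of one or more moves of $p$. For $b\subseteq V$, put

$$e_b(m):=\{(x,y)\mid x\in A,\ (a,y)\in m(x)\text{ for some }a\text{ with }a\cap V=b\},$$

and let $A_b(m)$ be the set of second components in $e_b(m)$.

A *thread* through a sequence $e_0e_1\dots$ of binary relations on $\hat P$ is an infinite sequence $x_0x_1\dots$ with $x_0=(p_0,1)$ and $(x_i,x_{i+1})\in e_i$ for all $i$. A Büchi automaton with polynomially many states can guess a non-accepting thread. By determinization [24] and complementation, we get a deterministic parity automaton $\mathcal D$ that accepts a sequence iff all its threads are accepting. It has exponentially many states and polynomially many priorities. Let $d_0$ be its initial state and $\delta_{\mathcal D}$ its transition function.

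The states of $\exists Z.B$ are the pairs $(A,d)$, with the priority of $d$. The initial state is $(\{(p_0,1)\},d_0)$. Each choice $m$ for $A$ generates the move

$$\big\{\big(b,\ (A_b(m),\,\delta_{\mathcal D}(d,e_b(m)))\big)\ \big|\ e_b(m)\neq\emptyset\big\}.$$

The blueprint $\forall Z.B$ is defined in the same way, but uses only *uniform* choices. A choice is uniform if there is $\Gamma\subseteq2^V$ such that, for every $x\in A$, the letters occurring in $m(x)$ are exactly the $a$ with $a\cap V\in\Gamma$.

*From the new blueprints to $B$.* Let $G$ be a model of $\exists Z.B$ or $\forall Z.B$, with language $K$. For each node $v$, with label $(A_v,d_v)$, fix a set $\mathrm{Ch}(v)$ of choices whose moves have union $\mathrm{out}(v)$.

We define a graph $G'$. Its nodes are the pairs $(v,x)$ with $x\in A_v$, labeled by the $P$-component of $x$. Its root is the root of $G$ paired with $(p_0,1)$. There is an edge $(v,x)\xrightarrow{a}(v',y)$ if, for $b=a\cap V$ and some $m\in\mathrm{Ch}(v)$,

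$$(a,y)\in m(x),\qquad v\xrightarrow{b}v',\qquad\mathrm{label}(v')=\big(A_b(m),\delta_{\mathcal D}(d_v,e_b(m))\big).$$

For each $m\in\mathrm{Ch}(v)$ and $(a,y)\in m(x)$, such a node $v'$ exists. So $\mathrm{out}(v,x)$ is the union of the untagged sets $m(x)$, and (B1) holds. An infinite path from the root of $G'$ gives a path in $G$, which carries an accepting run of $\mathcal D$, and a thread through the sequence read by this run. The thread is accepting, so (B2) holds. Hence $G'$ is a model of $B$. Let $K'$ be its language.

Paths of $G'$ project to paths of $G$. Conversely, every edge $v\xrightarrow{b}v'$ of $G$ is generated by some $m\in\mathrm{Ch}(v)$, and every $y\in A_{v'}=A_b(m)$ has a predecessor in $e_b(m)$. So finite paths of $G$ can be lifted backwards, and $K'|_V=K$.

If $m$ is uniform, then for every $x\in A_v$ and every $a$ with $a\cap V=b$, there is an edge $(v,x)\xrightarrow{a}(v',y)$ for some $y$. For $\forall Z.B$, paths can therefore be lifted forwards along any values of $Z$, and $K'=K\otimes Z$.

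*From $B$ to the new blueprints.* Let $G$ be a model of $B$ in which all nodes are reachable, and let $K$ be the projection of its language to $V$. Apply Fact 2.3 to $G$, with all nodes belonging to Adam. We obtain signatures with

$$\mathrm{sig}(v)\rhd_{\Omega(p)}\mathrm{sig}(v')$$

for every edge from a node $v$ with label $p$ to a node $v'$.

For $u\in K$, let $N(u,p)$ be the set of nodes with label $p$ that are reached by a word with projection $u$. This set is finite. If it is non-empty, let $\max(u,p)$ and $\min(u,p)$ be the greatest and least signature in it.

We define sets $A_u$ and choices $m_u$ for $u\in K$, starting from $A_\varepsilon=\{(p_0,1)\}$ and continuing with $A_{ub}=A_b(m_u)$.

- The set $m_u(p,1)$ contains a pair $(a,(p',i))$ for every $v\in N(u,p)$ and every $(a,p')\in\mathrm{out}(v)$. With $b=a\cap V$, its tag is $i=1$ if $\max(u,p)\rhd_{\Omega(p)}\max(ub,p')$, and $i=0$ otherwise.
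- For $m_u(p,0)$, fix a node $v\in N(u,p)$ of least signature, and take all pairs $(a,(p',0))$ with $(a,p')\in\mathrm{out}(v)$.

All these pairs come from edges of $G$. So $(p,i)\in A_u$ implies $N(u,p)\ne\emptyset$, and the choices are well defined.

Conversely, we claim that $N(u,p)\ne\emptyset$ implies $(p,1)\in A_u$. This holds for $u=\varepsilon$. For the induction step, take $v'\in N(ub,p')$ of greatest signature. It has a predecessor $v$ in some $N(u,p)$, via a letter $a$ with $a\cap V=b$. Then

$$\max(u,p)\ge\mathrm{sig}(v)\rhd_{\Omega(p)}\mathrm{sig}(v')=\max(ub,p').$$

By (M), the pair $(a,(p',1))$ is in $m_u(p,1)$. Since $(p,1)\in A_u$ by the induction hypothesis, the claim follows.

Consequently, $e_b(m_u)\ne\emptyset$ iff $ub\in K$. Label each node $u$ of the tree $K$ with $A_u$ and with the state that $\mathcal D$ reaches on the relations $e_b(m_{u'})$ along $u$. This tree is letter-deterministic and satisfies (B1) for $\exists Z.B$.

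For (B2), consider a branch with prefixes $u_0,u_1,\dots$ and a thread along it, with states $p_0,p_1,\dots$. If all its tags are $1$, then

$$\max(u_i,p_i)\rhd_{\Omega(p_i)}\max(u_{i+1},p_{i+1})\quad\text{for all }i.$$

Otherwise, its tags are $0$ from some point on. From there, each step copies an edge that leaves a node of least signature, so by (M),

$$\min(u_i,p_i)\rhd_{\Omega(p_i)}\min(u_{i+1},p_{i+1}).$$

In both cases the thread is accepting by Fact 2.3. So $\mathcal D$ accepts, and the tree is a model. This proves (a).

For (b), let the language of $G$ be $K\otimes Z$, and choose $G$ letter-deterministic. A node in $N(u,p)$ then has an outgoing edge for $a$ iff $u\,(a\cap V)\in K$. Hence every $m_u$ is uniform, and the same tree is a model of $\forall Z.B$. ∎

### 5.3 The Algorithm

*Proof of Theorem 5.1.* Put $B_k=B_\psi$. For $j=k-1,\dots,1$, let $Z_j$ be the set of signals of $B_{j+1}$ outside $V_j\cup I_{j+1}$, and put

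$$B_j:=\forall I_{j+1}.\ \exists Z_j.\ B_{j+1}.$$

By Lemma 5.3, $K\in\mathcal L(B_j)$ iff $K\otimes I_{j+1}$ is the projection of a language in $\mathcal L(B_{j+1})$. Downward induction gives, for $j<k$,

$$\mathcal L(B_j)=\{S|_{V_j}\mid S\text{ is a system that satisfies }\psi\text{ and }(C_j),\dots,(C_{k-1})\}.$$

By Lemma 2.2(b), the specification is implementable iff $B_1$ has a model.

The blueprint $B_\psi$ has doubly exponential size, and each of the $2(k-1)$ eliminations adds one exponential. The final parity game has $2k$-fold exponential size and $(2k-1)$-fold exponentially many priorities. It can be solved in $2k$-fold exponential time. ∎

The algorithm also constructs an implementation. A positional strategy is a finite model of $B_1$, and the passage from $G$ to $G'$ preserves finiteness.

## 6 Incomparable Observers

It remains to show that the hierarchy is necessary. We first treat GNI and then transfer the argument to supervisory control.

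### 6.1 Incomparable Security Levels

**Theorem 6.1.** *If $\Lambda$ is not a chain, implementability and realizability are coRE-complete for safety formulas. Some realizable safety specifications are satisfied by no finite-state system.*

*Proof.* The formula $\mathsf{AG}\,R_\psi\wedge\bigwedge_\lambda\gamma(V_\lambda,H_\lambda)$ is free of $\mu$. Membership in coRE therefore follows from the argument with stems in Section 3.4.

For hardness, take a deterministic Turing machine started on a blank one-way infinite tape. Write its configurations as infinite words $C_0,C_1,\dots$ in the usual way, so that each symbol of $C_{n+1}$ is a fixed function of the neighboring symbols of $C_n$. The machine halts iff a halting symbol appears.

Let $\alpha$ and $\beta$ be incomparable levels. Each of them has one input and outputs that encode one symbol per step. A level *starts at $n$* if its input first holds at time $n$. It then *writes* the sequence of its outputs from time $n$ on. The formula $\psi$ says:

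1. If $\alpha$ starts at $0$, it writes $C_0$.
2. If $\alpha$ and $\beta$ start at the same time, they write the same word.
3. If $\alpha$ starts one step after $\beta$, it writes the successor of the word that $\beta$ writes.
4. No halting symbol is ever output.

The first three conditions compare symbols at bounded distance, so $\psi$ can be written as an LTL safety formula.

If the machine does not halt, let each level output blanks until it starts at some $n$, and then write $C_n$. This system is deterministic and satisfies $\psi$. The outputs of each level depend only on its own input, so the policy holds.

Conversely, let any system satisfy $\psi$ and the policy. We show by induction that a level that starts at $n$ writes $C_n$. For $\alpha$ and $n=0$, this is condition 1. Assume the claim for $\alpha$ and $n$.

Take a trace on which $\beta$ starts at $n$. GNI for $\beta$ gives a trace with the same $\beta$-signals on which $\alpha$ also starts at $n$. By condition 2, $\beta$ writes $C_n$. Next, take a trace on which $\alpha$ starts at $n+1$. GNI for $\alpha$ gives a trace with the same $\alpha$-signals on which $\beta$ starts at $n$. By condition 3, $\alpha$ writes $C_{n+1}$.

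Every starting time occurs on some trace, so by condition 4 the machine does not halt.

Finally, HyperLTL model checking is decidable [6]. If all realizable specifications of this form were satisfied by finite-state systems, non-halting would be recursively enumerable. ∎

### 6.2 Opacity-Enforcing Supervisory Control

A *plant* is a deterministic finite automaton with a partial transition function and a set of *secret* states. There are sets $E_s$ of events observed by the supervisor, $E_c\subseteq E_s$ of controllable events, and $E_a$ of events observed by an intruder. Here, an observation erases the unobserved events.

A *supervisor* maps each observation over $E_s$ to a set of enabled events, which includes all uncontrollable ones. The *closed loop* consists of the words of the plant in which every event is enabled when it occurs. The supervisor *enforces opacity* if every closed-loop word that ends in a secret state has the same $E_a$-observation as some closed-loop word that ends in a non-secret state.

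Such supervisors can be computed when $E_s$ and $E_a$ are comparable [8]. The incomparable case is listed as open in [29].

**Theorem 6.2.** *It is undecidable whether some supervisor enforces opacity, even if $E_c=E_s$.*

*Proof.* Encode the configurations of a deterministic Turing machine as finite words in $\Gamma^*\#$. A sequential transducer computes the successor of a configuration, and emits the final $\#$ only after reading $\#$. On a halting configuration, it emits a new symbol $\bot$ in place of the final $\#$.

Let $E_c=E_s=\Gamma\cup\{\#\}$, and let $E_a$ consist of primed copies of these symbols and of $\bot$. The plant begins with one of three uncontrollable events that nobody observes, and continues accordingly:

1. It executes the primed initial configuration and stops in a secret state.
2. It executes any $x\in\Gamma^*\#$, following each letter by its primed copy, and stops in a non-secret state.
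3. It executes any $x\in\Gamma^*\#$, interleaved with the primed output of the transducer on $x$, and stops in a secret state.

All other states are non-secret.

A supervisor *allows* $x$ if it enables the letters of $x$ one after another. It cannot tell branches 2 and 3 apart, and all other events are uncontrollable. So the complete word for $x$ in either branch belongs to the closed loop iff $x$ is allowed.

Every word that ends in a secret state shows the intruder $\#'$ or $\bot'$. The only words that do so and end in a non-secret state are the complete words of branch 2. Hence a supervisor that enforces opacity allows the initial configuration, allows the successor of each non-halting configuration that it allows, and allows no halting configuration. So the machine does not halt.

Conversely, if the machine does not halt, consider the supervisor that enables exactly the prefixes of the configurations in its computation. It allows precisely these configurations, and it enforces opacity. ∎

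## 7 Conclusion

We have determined, for every partial order of security levels, when the existence of a system that satisfies generalized noninterference and a functional specification is decidable. The levels must form a chain. Under this condition, nondeterministic systems can be synthesized for all of LTL, while for deterministic systems the boundary lies between safety and a single eventuality. Over a chain, finite-state systems always suffice, even for the full epistemic μ-calculus, so searching through finite-state candidates is a complete method for finding implementations.

Our complexity bounds are not all tight. We have no matching lower bound for Theorem 5.1, and we have not located the deterministic safety case within the hierarchy of non-primitive-recursive classes. It is also open whether Theorem 3.1 extends to asynchronous observers, or to hyperproperties whose witness traces must satisfy a liveness condition while matching an entire infinite observation.

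## References

[1] R. Beutner, D. Carral, B. Finkbeiner, J. Hofmann, M. Krötzsch. Deciding hyperproperties combined with functional specifications. LICS 2022.

[2] N. Bezhanishvili, I. Hodkinson. All normal extensions of S5-squared are finitely axiomatizable. Studia Logica 78, 2004.

[3] M. Bojańczyk. Star height via games. LICS 2015.

[4] R. Bozianu, C. Dima, C. Enea. Model checking an epistemic μ-calculus with synchronous and perfect recall semantics. TARK 2013.

[5] J. Bradfield, I. Walukiewicz. The mu-calculus and model checking. In Handbook of Model Checking, Springer, 2018.

[6] M. R. Clarkson, B. Finkbeiner, M. Koleini, K. K. Micinski, M. N. Rabe, C. Sánchez. Temporal logics for hyperproperties. POST 2014.

[7] N. Coenen, B. Finkbeiner, C. Sánchez, L. Tentrup. Verifying hyperliveness. CAV 2019.

[8] J. Dubreil, P. Darondeau, H. Marchand. Supervisory control for opacity. IEEE Transactions on Automatic Control 55(5), 2010.

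[9] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.

[10] B. Finkbeiner, C. Hahn. Deciding hyperproperties. CONCUR 2016.

[11] B. Finkbeiner, C. Hahn, P. Lukert, M. Stenger, L. Tentrup. Synthesis from hyperproperties. Acta Informatica 57, 2020.

[12] B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.

[13] M. Fortin, L. B. Kuijer, P. Totzke, M. Zimmermann. HyperLTL satisfiability is Σ¹₁-complete, HyperCTL* satisfiability is Σ²₁-complete. MFCS 2021.

[14] J. Y. Halpern, K. R. O'Neill. Secrecy in multiagent systems. ACM Transactions on Information and System Security 12(1), 2008.

[15] O. Kupferman, O. Leshkowitz, N. Shamash Halevy. Synthesis with privacy against an observer. Logical Methods in Computer Science 21(3), 2025.

[16] A. Marcone. Fine analysis of the quasi-orderings on the power set. Order 18, 2001.

[17] C. Mascle, M. Zimmermann. The keys to decidable HyperLTL satisfiability: small models or very simple formulas. CSL 2020.

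[18] B. Maubert, A. Murano. Reasoning about knowledge and strategies under hierarchical information. KR 2018.

[19] R. Mayr. Undecidable problems in unreliable computations. Theoretical Computer Science 297, 2003.

[20] D. McCullough. Noninterference and the composability of security properties. IEEE Symposium on Security and Privacy, 1988.

[21] R. van der Meyden, M. Y. Vardi. Synthesis from knowledge-based specifications. CONCUR 1998.

[22] R. van der Meyden, T. Wilke. Synthesis of distributed systems from knowledge-based specifications. CONCUR 2005.

[23] C. St. J. A. Nash-Williams. On better-quasi-ordering transfinite sequences. Proceedings of the Cambridge Philosophical Society 64, 1968.

[24] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. Logical Methods in Computer Science 3(3), 2007.

[25] A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.

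[26] B. Puchala. Asynchronous omega-regular games with partial information. MFCS 2010.

[27] Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.

[28] I. Walukiewicz. Pushdown processes: games and model-checking. Information and Computation 164, 2001.

[29] X. Yin. Opacity in discrete event systems: a perspective and overview. arXiv:2602.22713, 2026.
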